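# Regularities Hidden, Rates Revealed: Exponents of Entropy Convergence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast an observer synchronizes to an arbitrary finite-state hidden Markov source. The synchronization theorem of Crutchfield and Feldman covers sources of finite Markov order, and its extensions to broad classes of hidden sources give only upper bounds on the rate. We prove that every finite hidden Markov model has an exact exponent: the entropy-rate estimates obey $h_\mu(L)-h_\mu=2^{-\gamma L+o(L)}$, and the state uncertainty obeys a law of the same form. Both exponents are given by a variational formula. For positive models we find $h_\mu(L)-h_\mu$ up to constant factors. In general the $o(L)$ term cannot be replaced by $O(\log L)$, since a five-state source has $h_\mu(L)-h_\mu=2^{-4L-\Theta(L^{1/3})}$.

## I. Introduction

### A. Slow Synchronization

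An observer who sees only $L$ symbols of a source overestimates its randomness and is unsure of its state. Crutchfield and Feldman [1] accumulated these two shortfalls into the transient information $\mathbf T$ and the synchronization information $\mathbf S$. For an order-$R$ Markov source they proved that $\mathbf S=\mathbf T+\frac12R(R+1)h_\mu$. For hidden sources they proposed, on empirical grounds, the law

$$h_\mu(L)-h_\mu\sim A\,2^{-\gamma L}. \tag{1}$$

Such a law is hard to establish for several reasons. First, a hidden source typically has infinite Markov order, and the observer's beliefs about its state range over an infinite set. There is then no finite matrix from which to read off $\gamma$.

Second, the entropy curves are averages, and they can be dominated by rare words on which synchronization is unusually slow. The almost-sure forgetting rate, which is governed by Lyapunov exponents [2], does not account for these words.

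Third, when some transitions are forbidden, the dominant words need not be statistically homogeneous. One part of a word can favor a hypothesis that a later part undermines. Concatenating two such words need not produce a third, and so the usual subadditivity arguments fail.

### B. From Bounds to Exponents

Much is known about upper bounds. Birch [3] proved exponential convergence when the hidden transition probabilities are positive. Travers and Crutchfield [4] did so for finite $\epsilon$-machines. For exactly synchronizable machines they also computed the decay rate of the probability of being unsynchronized. Travers [5] covered all path-mergeable models. Exact expressions come from the spectrum of the mixed-state presentation [6], and these give the decay law when that presentation is finite. The relation between $\mathbf S$ and $\mathbf T$ was extended beyond Markov sources in Ref. [7]. In statistical physics the reciprocal of the decay rate is called the Markov length [8], and it is commonly obtained by fitting [9].

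To our knowledge, it has not been shown that the exponent in Eq. (1) exists for a general nonunifilar source. Our central result is that it always does, and we give a formula for it. The new ingredient is a lower bound that matches the upper bound at every large length. We also show how much of the prefactor in Eq. (1) can be retained.

Several of our tools are borrowed. Colcombet and Daviaud [10] used Simon's factorization forests [11] to approximate long products of min-plus matrices. We use them similarly, but must also count words and control cancellation in signed products. A preliminary upper bound adapts the exterior-power argument of Benoist, Fraas, Pautrat, and Pellegrini [12]. For positive models we use standard arguments about matrix pressure [13].

Section II fixes notation. Section III converts entropy increments into sums over matrix products and finds their growth rate. Section IV derives the convergence exponents and the synchronization theorem. Examples follow in Sec. V, implications in Sec. VI, and open questions in Sec. VII. The longer proofs are in the appendices.

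## II. Hidden Processes and Their Entropy Curves

### A. Hidden Markov Models

A *hidden Markov model* has $n$ states, a finite alphabet $\mathcal A$, and nonnegative $n\times n$ matrices $T_x$, $x\in\mathcal A$, whose sum is stochastic. In state $V_t=i$ it emits $S_t=x$ and moves to $V_{t+1}=j$ with probability $T_x(i,j)$. We fix a stationary distribution $\pi$ and delete the states to which it gives probability zero. We assume nothing else.

For a word $w=x_1\cdots x_L$, write $T_w=T_{x_1}\cdots T_{x_L}$. Its probability is $P(w)=\pi T_w\mathbf 1$. The block $S_i\cdots S_{j-1}$ is denoted $S_{i:j}$.

Logarithms are base 2. The positive constants $c$ and $C$ depend only on the model and may change from line to line. We write $X\asymp Y$ when $cY\le X\le CY$.

### B. Block Entropy and State Uncertainty

Following Ref. [1], let $H(L)=H[S_{0:L}]$ and $h_\mu(L)=H(L)-H(L-1)$. The latter decreases to the entropy rate $h_\mu$. The excess entropy $\mathbf E=\lim[H(L)-h_\mu L]$ is at most $\log n$. The transient information is $\mathbf T=\sum_{L\ge0}\mathbf T(L)$, where

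$$\mathbf T(L)\equiv\mathbf E+h_\mu L-H(L)=\sum_{M>L}[h_\mu(M)-h_\mu].$$

The state uncertainty $\mathcal H(L)=H[V_L|S_{0:L}]$ decreases to a limit $\mathcal H(\infty)$, which may be positive. The synchronization information sums the part that observation can remove:

$$\mathbf S\equiv\sum_{L\ge0}[\mathcal H(L)-\mathcal H(\infty)].$$

The increments of both curves are conditional mutual informations:

$$I(L)\equiv I[S_{-1};S_L|S_{0:L}]=-\Delta^2H(L+2),$$
$$I'(L)\equiv I[S_{-1};V_L|S_{0:L}]=\mathcal H(L)-\mathcal H(L+1).$$

Thus

$$h_\mu(L+1)-h_\mu=\sum_{M\ge L}I(M),\qquad \mathcal H(L)-\mathcal H(\infty)=\sum_{M\ge L}I'(M). \tag{2}$$

Data processing gives $I(L)\le I'(L)$.

## III. From Entropy Increments to Matrix Products

### A. Predictability Gain as a Ratio

We treat $I$ and $I'$ together. Put $\alpha_a=\pi T_a$ for $a\in\mathcal A$. For $I$, put $\beta_b=T_b\mathbf 1$ with $b\in\mathcal A$. For $I'$, let $\beta_b$ run over the $n$ coordinate vectors. When $P(w)>0$, define

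$$A_{ab}(w)=\alpha_aT_w\beta_b,\qquad \bar A_{ab}(w)=\frac{(\alpha_aT_w\mathbf 1)(\pi T_w\beta_b)}{P(w)}.$$

The first is the joint probability of $a$, $w$, and $b$. The second is what that probability would be if $a$ and $b$ were independent given $w$. Clearing denominators gives two matrix products:

$$f_{ab}(w)\equiv P(w)(A_{ab}-\bar A_{ab})=(\alpha_a\otimes\pi)\,T_w^{\otimes2}\,(\beta_b\otimes\mathbf 1-\mathbf 1\otimes\beta_b),$$
$$g_{ab}(w)\equiv P(w)^2(A_{ab}+\bar A_{ab})=(\alpha_a\otimes\pi\otimes\pi)\,T_w^{\otimes3}\,(\beta_b\otimes\mathbf 1\otimes\mathbf 1+\mathbf 1\otimes\beta_b\otimes\mathbf 1).$$

The right-hand sides define $f_{ab}$ and $g_{ab}$ for all words. Note that $f_{ab}=0$ whenever $g_{ab}=0$. Omitting such words, let

$$Z_{ab}(L)=\sum_{|w|=L}\frac{f_{ab}(w)^2}{g_{ab}(w)}.$$

**Proposition 1.** *The increments satisfy*
$$c\sum_{a,b}Z_{ab}(L)\le I(L)\le C(L+1)\sum_{a,b}Z_{ab}(L),$$
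*and likewise for $I'(L)$.*

*Proof:* See App. A1. □

**Proposition 2.** *In both cases, $Z_{ab}(L)\le C\,2^{-cL}$.*

*Proof:* See App. A2. □

Proposition 2 serves only to make the tails in Eq. (2) geometric. The real task is to find the growth rate of $Z_{ab}$.

### B. Patterns and Schedules

Consider any two functions of words

$$f(w)=\xi F_w\xi',\qquad g(w)=\zeta G_w\zeta'.$$

Here $F_w$ is a product of real $d\times d$ matrices $F_x$, and $G_w$ is a product of nonnegative $m\times m$ matrices $G_x$. The vectors $\zeta,\zeta'$ are nonnegative. Assume that $f=0$ wherever $g=0$, and set $Z(L)=\sum_{|w|=L}f(w)^2/g(w)$.

The *pattern* of $w$ is the Boolean matrix that marks the nonzero entries of $G_w$. Patterns multiply as words concatenate, and there are finitely many. For an idempotent pattern $e$, let $\mathcal W_e$ be the set of nonempty words with pattern $e$. This set is closed under concatenation. We attach two kinds of weight to its words.

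*Classes.* Say that index $i$ *leads to* $j$ if $e_{ij}=1$. This relation is transitive. The indices that lead to themselves split into *classes* of indices that lead to one another. For a class $\Gamma$ and $u\in\mathcal W_e$, let

$$\lambda_\Gamma(u)=\log\sum_{i,j\in\Gamma}G_u(i,j).$$

*Components.* Let $\mathfrak A_e$ be the complex algebra spanned by the identity and the $F_u$, $u\in\mathcal W_e$. By Wedderburn's principal theorem [14], it is the vector-space direct sum of a nilpotent ideal $\mathfrak N$ and at most $d$ subalgebras, which we call *components*. Each component is isomorphic to a full matrix algebra, distinct components annihilate each other, and $\mathfrak N^d=0$. Fix one such decomposition for each $e$. For a component $\mathfrak B$, let $\chi_{\mathfrak B}(u)$ be the logarithm of the operator norm of the $\mathfrak B$-part of $F_u$.

**Definition 1.** A *schedule* consists of fixed, possibly empty words $y_0,\dots,y_K$ and $K\geq1$ *phases* $(e_k,\mu_k)$. Each $e_k$ is an idempotent pattern, and $\mu_k$ is a distribution on the words of $\mathcal W_{e_k}$ of one length $\ell_k$. We require that it have at least one route of each of the following kinds.

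1. A *signed route* chooses a component $\mathfrak B_k$ of each $\mathfrak A_{e_k}$ so that
$$\xi F_{y_0}X_1F_{y_1}\cdots X_KF_{y_K}\xi'\ne0$$
for some products $X_k\in\mathfrak A_{e_k}\mathfrak B_k\mathfrak A_{e_k}$.
2. A *positive route* chooses a class $\Gamma_k$ of each $e_k$ so that
$$\zeta G_{y_0}Y_1G_{y_1}\cdots Y_KG_{y_K}\zeta'>0.$$
Here $Y_k(i,j)=1$ if $i$ leads into $\Gamma_k$ and $\Gamma_k$ leads to $j$, and $Y_k(i,j)=0$ otherwise.

With $\ell=\sum_k\ell_k$, the *value* of a schedule is

$$\mathrm{val}=\frac1\ell\Big[\sum_kH[\mu_k]+2\max_{\rm signed}\sum_k\langle\chi_{\mathfrak B_k}\rangle_{\mu_k}-\max_{\rm positive}\sum_k\langle\lambda_{\Gamma_k}\rangle_{\mu_k}\Big].$$

The three terms measure the number of words that follow the schedule, the size of $f^2$ on them, and the size of $g$. Finally, with $\sup\emptyset=-\infty$, define

$$\Lambda(f,g)=\lim_{t\to\infty}\ \sup\{\mathrm{val}:\ \ell\ge tK\}. \tag{3}$$

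**Theorem 1.** *We have $\limsup_L\frac1L\log Z(L)=\Lambda<\infty$. If $\Lambda>-\infty$, then for every $\epsilon>0$ and every sufficiently large $L$ there is an $M\in[L,(1+\epsilon)L]$ with*
$$\log Z(M)\ge(\Lambda-\epsilon)L.$$

*Proof:* See App. B. □

A window of lengths is needed because $Z(L)$ may vanish, for example, at every odd $L$. The sums in Eq. (2) remove such oscillations.

## IV. Convergence Exponents

### A. Existence

Define $\gamma=-\max_{a,b}\Lambda(f_{ab},g_{ab})$ using the vectors $\beta_b$ for $I$. Define $\gamma'$ in the same way using those for $I'$.

**Theorem 2.** *For every finite hidden Markov model, $0<\gamma'\le\gamma\le\infty$, and*

$$h_\mu(L)-h_\mu=2^{-\gamma L+o(L)},\qquad \mathbf T(L)=2^{-\gamma L+o(L)},\qquad \mathcal H(L)-\mathcal H(\infty)=2^{-\gamma'L+o(L)}.$$

*An infinite exponent means that the quantity vanishes for all large $L$. In particular, $\gamma=\infty$ exactly when the process is Markovian of finite order.*

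*Proof:* Proposition 2 and Theorem 1 give $\gamma,\gamma'>0$. Proposition 1 and $I\le I'$ give $\gamma'\le\gamma$.

Suppose that $\gamma$ is finite. Then $I(M)\le2^{-\gamma M+o(M)}$, and summing in Eq. (2) gives the upper bound. For the lower bound, keep only the term supplied by Theorem 1 for a maximizing pair $(a,b)$. For every $\epsilon>0$ and all large $L$, this gives

$$h_\mu(L+1)-h_\mu\ge c\,2^{-(\gamma+\epsilon)L}.$$

Summing once more gives the claim for $\mathbf T(L)$.

Suppose that $\gamma=\infty$. Since $g_{ab}\le2$, the sequence $\sum_{|w|=L}f_{ab}(w)^2$ decays faster than every exponential. This sequence is a fixed linear functional of $(\sum_xT_x^{\otimes4})^L$. Its generating function is therefore both rational and entire, and so it is a polynomial. Hence $I(L)=0$ for large $L$. By Eq. (2), that condition is equivalent to finite Markov order. Conversely, it forces $\gamma=\infty$ by Proposition 1.

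The argument for $\gamma'$ is identical. □

### B. $\mathbf T$ and Synchronization Information

The following identity is of the kind derived in Ref. [7]. Theorem 2 adds the exact rate at which its series converge.

**Corollary 1.** *For every finite hidden Markov model, $\mathbf S$ and $\mathbf T$ are finite and*

$$\mathbf S=\mathbf T+\sum_{L\ge0}I[S_{-\infty:0};V_L|S_{0:\infty}]. \tag{4}$$

*Truncating the series for $\mathbf S$ and $\mathbf T$ after $L$ terms leaves errors of $2^{-\gamma'L+o(L)}$ and $2^{-\gamma L+o(L)}$, respectively.*

*Proof:* By the chain rule and stationarity,

$$\mathbf T(L)=I[S_{-\infty:0};S_{L:\infty}|S_{0:L}],\qquad \mathcal H(L)-\mathcal H(\infty)=I[S_{-\infty:0};V_L|S_{0:L}].$$

Given $V_L$, the block $S_{L:\infty}$ is independent of all earlier symbols. We may therefore adjoin it to $V_L$ in the second expression. The chain rule splits the result into $\mathbf T(L)$ and the summand of Eq. (4). Now sum over $L$ and apply Theorem 2. □

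Take an order-$R$ Markov source with states $V_L=S_{L-R:L}$. For $L<R$ the summand is $H[S_{L-R:0}|S_{0:\infty}]=(R-L)h_\mu$, and afterwards it is zero. Equation (4) then reduces to the theorem of Ref. [1], which thus belongs to the case $\gamma=\infty$.

### C. Positive Models

Call a model *positive* if $T_w$ has no zero entries for all words of some fixed length. The processes studied by Birch have such presentations. To see this, factor the positive transition matrix as $Q_1Q_2$, with both factors positive and stochastic and $Q_1$ near the identity. Then take $T_x=Q_2O_xQ_1$, where $O_x$ is the diagonal matrix of emission probabilities.

Let $U$ be the span of the row vectors $\pi T_u$. Let $U_0\subset U$ consist of those vectors that annihilate every $T_v\mathbf 1$. Write $\hat T_w$ for the action of $T_w$ on $U/U_0$ in a fixed basis, and $\sigma_1\ge\sigma_2$ for its two largest singular values. If this space is one-dimensional, the process is IID, and we exclude that case.

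**Theorem 3.** *For a positive model,*

$$h_\mu(L+1)-h_\mu\asymp Y(L)\equiv\sum_{|w|=L}\frac{\sigma_2(\hat T_w)^2}{\sigma_1(\hat T_w)}. \tag{5}$$

*If $\gamma<\infty$, then $h_\mu(L)-h_\mu\ge c\,2^{-\gamma L}$. If, in addition, the exterior squares $\wedge^2\hat T_x$ have no common invariant subspace other than zero and the whole space, then $h_\mu(L)-h_\mu\asymp2^{-\gamma L}$.*

*Proof:* See App. C. □

For these sources, then, Eq. (1) holds up to a bounded factor.

## V. Examples

### A. A Noisy Binary Chain

Let a binary Markov chain flip with probability $p$, and let each of its values be misread with probability $\epsilon$, where $0<p,\epsilon<\frac12$. This is a positive two-state model. Both matrices have determinant $\epsilon(1-\epsilon)(1-2p)$, and their exterior squares are scalars. The proof of Theorem 3 shows that $\sigma_1\asymp P(w)$, so

$$Y(L)\asymp[\epsilon(1-\epsilon)(1-2p)]^{2L}\sum_{|w|=L}P(w)^{-3}.$$

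Hence $h_\mu(L)-h_\mu\asymp2^{-\gamma L}$, with

$$\gamma=-2\log[\epsilon(1-\epsilon)(1-2p)]-4h_{-3}. \tag{6}$$

Here $h_{-3}=\lim\frac1{4L}\log\sum_wP(w)^{-3}$ is the Rényi entropy rate of order $-3$. The negative order reflects the role of improbable words.

### B. The Simple Nondeterministic Source

Reference [1] could fit neither an exponential nor a power law to this source, and it raised the possibility of a stretched exponential. An elementary calculation decides the matter.

The matrix $T_1$ has rank one, so only $w=0^L$ contributes to $I(L)$. The model of Ref. [1] gives

$$P(0^L)=(L+2)2^{-L-1},\qquad P(10^L)=P(0^L1)=(L+1)2^{-L-2},\qquad P(10^L1)=L\,2^{-L-3}.$$

Thus all four $|f_{ab}|$ equal $2^{-2L-4}$, and all four $A_{ab}$ are asymptotic to $L2^{-L-3}$. Expanding Eq. (A1) to second order gives $I(L)\sim2^{-L-2}/(L^3\ln2)$. Therefore

$$h_\mu(L)-h_\mu\sim\frac{2^{-L}}{L^3\ln2}.$$

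### C. A Stretched-Exponential Correction

One might now expect the prefactor always to be a power of $L$. It is not.

Take five states and the alphabet $\{0,+,-,*\}$. For $x\ne*$, let $T_x=B_x\oplus D_x$, where

$$B_0=\frac16\begin{pmatrix}1&1&1\\1&1&1\\1&1&1\end{pmatrix},\qquad B_\pm=\frac1{256}\begin{pmatrix}1&1&1\\0&2^{\pm1}&0\\0&0&2^{\mp1}\end{pmatrix},$$

$$D_0=\frac18\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad D_\pm=\frac1{64}\begin{pmatrix}0&1\\0&1\end{pmatrix}.$$

Every row of $T_0+T_++T_-$ sums to less than one. With the remaining probability the source emits $*$ and jumps to a uniformly chosen state.

**Theorem 4.** *For this source, $h_\mu(L)-h_\mu=2^{-4L-\Theta(L^{1/3})}$.*

*Proof:* See App. D. □

The dominant words begin with about $L/2$ zeros, which favor the first three states. They continue with signs, which favor the last two. Neither regime alone attains the exponent: the word $0^L$ contributes $O(2^{-5L})$, and all words of signs together contribute $O(L2^{-6L})$. This is why schedules need more than one phase. The power $1/3$ is the familiar cost of confining a random walk [15].

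### D. Summary of Examples

| Process | $h_\mu(L)-h_\mu$ | $\gamma$ |
|---|---|---|
| Order-$R$ Markov | $0$ for $L>R$ | $\infty$ |
| Noisy binary chain | $\asymp2^{-\gamma L}$ | Eq. (6) |
| Simple nondeterministic source | $\sim2^{-L}/(L^3\ln2)$ | $1$ |
| Five-state source | $2^{-4L-\Theta(L^{1/3})}$ | $4$ |

## VI. Applications and Implications

Suppose that $\gamma<\infty$. The best predictor that uses only the last $L$ symbols has excess logarithmic loss $h_\mu(L+1)-h_\mu$. By Theorem 2, the shortest window with excess loss at most $\delta$ has length

$$(1+o(1))\,\gamma^{-1}\log(1/\delta).$$

An upper bound on entropy convergence shows that some window suffices. The matching lower bound shows that no shorter one does.

The same exponent controls unseen memory. The estimate $\mathbf E(L)=H(L)-Lh_\mu(L)$ falls short of $\mathbf E$ by

$$\mathbf T(L)+L[h_\mu(L)-h_\mu]=2^{-\gamma L+o(L)}.$$

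Finally, fitted exponents should be read with care. For the simple nondeterministic source, Ref. [1] obtained $1.35$ from lengths up to $25$, whereas the true value is $1$. In Theorem 4, the estimate $-\frac1L\log[h_\mu(L)-h_\mu]$ errs by order $L^{-2/3}$.

## VII. Conclusion

### A. Process Classification

The finite hidden Markov processes fall into exactly two classes.

1. *Finite-order Markov processes:* The estimates $h_\mu(L)$ reach $h_\mu$ at a finite length.
2. *All others:* The estimates converge with a definite exponent $0<\gamma<\infty$. They can neither converge superexponentially nor wander between two exponential rates. The prefactor can be bounded, a power law, or a stretched exponential.

### B. Future Directions

Three questions remain. First, Eq. (3) is a variational formula and not an algorithm, and we have not shown that $\gamma$ is computable for every model. Second, we do not know which subexponential corrections can occur. Third, our proof uses the nonnegativity of $G_x$ in an essential way, so it does not cover sources with quantum memory.

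## Appendix A: Proofs

### 1. Proposition 1

Let $\psi(t)=t\ln t-t+1$. Since $\sum_{a,b}A_{ab}=\sum_{a,b}\bar A_{ab}$,

$$I(L)\ln2=\sum_{|w|=L}\sum_{a,b}\bar A_{ab}\,\psi(A_{ab}/\bar A_{ab}). \tag{A1}$$

Terms with $\bar A_{ab}=0$ have $A_{ab}=0$ and are omitted. By continuity, and by checking the limits $t\to1$ and $t\to\infty$,

$$c\,\frac{(t-1)^2}{t+1}\le\psi(t)\le C(1+\ln^+t)\frac{(t-1)^2}{t+1}\qquad(t\ge0).$$

If $A_{ab}>0$, then $A_{ab}\ge2^{-C(L+1)}$ and $A_{ab}/\bar A_{ab}\le1/A_{ab}$. Since $f_{ab}^2/g_{ab}=(A_{ab}-\bar A_{ab})^2/(A_{ab}+\bar A_{ab})$, the claim follows. □

We record two facts for later use. First, $f_{ab}=\sum_{a',b'}(A_{ab}A_{a'b'}-A_{ab'}A_{a'b})$. Second, $A=\bar A+f/P$, where $\bar A$ has rank one and both summands have entries of modulus at most $P$. Together they give

$$\max_{a,b}|f_{ab}(w)|\asymp\text{the largest modulus of a }2\times2\text{ minor of }A(w). \tag{A2}$$

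### 2. Proposition 2

Let $\omega(w)$ be the operator norm of the exterior square of $T_w$ restricted to $U$, the span of the vectors $\pi T_u$. Then $|f_{ab}(w)|\le C\omega(w)$. Since $\pi>0$, we also have $\omega(w)\le CP(w)^2$. Thus

$$Z_{ab}(L)\le\sum_w\frac{|f_{ab}(w)|}{P(w)}\le C\sum_{|w|=L}\omega(w)^{1/2}.$$

The last sum is submultiplicative in $L$, so it suffices to show that it tends to zero.

Because $\pi T_u=\sum_x\pi T_xT_u$, the span of the $\pi T_u$ with $|u|=k$ increases with $k$. It equals $U$ by $k=n$. For $|u|=n$, write

$$\pi T_uT_w=\frac{P(uw)}{P(w)}\,\pi T_w+\epsilon_u(w),\qquad \epsilon(w)=\sum_u\|\epsilon_u(w)\|_1.$$

Taking exterior products of these vectors gives $\omega(w)\le CP(w)\epsilon(w)$. By the Cauchy–Schwarz, Pinsker, and Jensen inequalities,

$$\Big(\sum_w\omega(w)^{1/2}\Big)^2\le C\sum_w\epsilon(w)\le C\,I[S_{-n:0};V_L|S_{0:L}]^{1/2}.$$

The information on the right is $\mathcal H(L)-\mathcal H(L+n)$, which tends to zero. □

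## Appendix B: Proof of Theorem 1

Here $c$ depends only on $f$ and $g$. We choose it so that, for nonempty $u$, each nonzero entry of $G_u$ is at least $2^{-c|u|}$. We also arrange that $\|F_u\|$ and the sum of the entries of $G_u$ are at most $2^{c|u|}$. These bounds show that $\limsup\frac1L\log Z(L)<\infty$.

### 1. Factoring Words

We use Simon's theorem [11] in the following form. Given a morphism from nonempty words to a finite semigroup, there is an $h_0$ such that every nonempty word has a factorization tree of height at most $h_0$. The leaves are letters. Each internal node is the concatenation of its children, and either it has two children or all its children have the same idempotent image.

**Lemma 1.** *For each $\epsilon\in(0,1)$ there is a $C_\epsilon$ such that every word factors as $w=y_0v_1y_1\cdots v_Jy_J$ with $J\le C_\epsilon$ and $\sum_j|y_j|\le\epsilon|w|+C_\epsilon$. Each $v_j$ is a nonempty product of words from a single $\mathcal W_e$, each of length at most $\epsilon|v_j|$.*

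*Proof:* We show by induction on the height $h$ that such a factorization exists with $\sum|y_j|\le h\epsilon|w|+C_{\epsilon,h}$. Replacing $\epsilon$ by $\epsilon/h_0$ then gives the lemma. Leaves are trivial, and at a binary node we concatenate the two factorizations.

At an idempotent node, let $N_k$ count the children longer than $2^{-k}|w|$. A child $u$ contributes at most $2|u|/|w|$ to $\sum_{k\ge1}2^{-k}N_k$. Hence $\sum_{k\geq1}2^{-k}(N_k+1)\le3$, and some $k\le\lceil3/\epsilon^2\rceil$ satisfies $2^{-k}(N_k+1)\le\epsilon^2$.

Apply the induction hypothesis to these $N_k\le2^k$ long children. The other children form at most $N_k+1$ runs. A run of length at least $2^{-k}|w|/\epsilon$ is an admissible $v_j$. The shorter runs have total length at most $\epsilon|w|$, and we place them in the $y_j$. □

### 2. From Words to Schedules

Fix $0<\eta\le1/(3d)$ and a large $L$. For each word $w$ of length $L$ with $f(w)\ne0$, fix a factorization from Lemma 1 with $\epsilon=\eta^2$.

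*Blocks.* Group the factors of each $v_j$ from the left. Close a *block* as soon as its length reaches $\eta|v_j|$, and append the leftover factors to the last block. Every block then has length between $\eta|v_j|$ and $3\eta|v_j|$. So $v_j$ has at least $d$ and at most $1/\eta$ blocks.

Each block has at least three factors. It can therefore be written $u=u'u''u'''$, with all three words in $\mathcal W_e$ and $|u'|+|u'''|\le2\eta|u|$. We claim that if $i$ leads into a class $\Gamma$ and $\Gamma$ leads to $j$, then

$$\log G_u(i,j)\ge\lambda_\Gamma(u)-c\eta|u|. \tag{B1}$$

To see this, let $m_*$ be the largest entry of $G_{u''}$ in $\Gamma\times\Gamma$. Passing through that entry gives $G_u(i,j)\ge2^{-2c\eta|u|}m_*$. By transitivity, a path from $\Gamma$ to $\Gamma$ lies in $\Gamma$ at both cuts of $u$. So $2^{\lambda_\Gamma(u)}\le2^{2c\eta|u|}m_*$, which proves the claim after renaming $c$.

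*The numerator.* For every block $u$, split $F_u$ into its parts in the components and in $\mathfrak N$. This expands $f(w)$ into $O_\eta(1)$ terms. Select a term of largest modulus. Call a block *dead* if this term uses its $\mathfrak N$-part, and *live* otherwise.

The term is nonzero and $\mathfrak N^d=0$, so each $v_j$ has fewer than $d$ dead blocks. Thus each $v_j$ has a live block, and the dead blocks have total length at most $3d\eta L$. If the live blocks are $u_1,\dots,u_K$, with selected components $\mathfrak B_k$, then

$$\log|f(w)|\le\sum_k\chi_{\mathfrak B_k}(u_k)+c\eta L+O_\eta(1). \tag{B2}$$

*Shapes.* The *shape* of $w$ records the positions and patterns of its blocks, the words $y_j$, the dead blocks, and the selected components. There are at most $2^{c\eta L+O_\eta(\log L)}$ shapes. Choose one with the largest contribution $Z_*$ to $Z(L)$, and give its words the probabilities

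$$\mu(w)=\frac{f(w)^2}{g(w)Z_*}.$$

We form a schedule with one phase for each live block, taking $\mu_k$ to be the marginal law of $u_k$. Its fixed words are the $y_j$, with empty words between successive phases from the same $v_j$.

The selected components form a signed route, since the dead factors can be absorbed into a neighboring $\mathfrak A_e$. A positive route also exists. Indeed, $g(w)>0$. Moreover, if $e_{ii'}=1$, then $e=e^{m+1}$ shows that $i$ leads into some class that leads to $i'$. We may use that class for all phases from the same $v_j$.

*The denominator.* Take any positive route $(\Gamma_k)$. It supplies indices at the two ends of every $v_j$. To each cut between blocks of $v_j$, assign a representative of the class of the most recent live block. If there is none yet, use the class of the first live block.

By transitivity, every block is then crossed with positive weight, and Eq. (B1) applies to every live block. Hence

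$$\log g(w)\ge\sum_k\lambda_{\Gamma_k}(u_k)-c\eta L-O_\eta(1). \tag{B3}$$

*Averaging.* We have $\log Z_*=H[\mu]+\langle2\log|f|-\log g\rangle_\mu$. A word of the chosen shape is determined by its live blocks, so $H[\mu]\le\sum_kH[\mu_k]$. Averaging Eqs. (B2) and (B3), the latter for the maximizing positive route, gives

$$\log Z(L)\le\ell\cdot\mathrm{val}+c\eta L+O_\eta(\log L).$$

Here $K=O_\eta(1)$ and $(1-c\eta)L-O_\eta(1)\le\ell\le L$. For any real $\Lambda'>\Lambda$, it follows that $\mathrm{val}\le\Lambda'$ once $L$ is large. Letting $L\to\infty$, then $\eta\to0$, and then $\Lambda'\downarrow\Lambda$, we obtain

$$\limsup_L\tfrac1L\log Z(L)\le\Lambda.$$

### 3. From Schedules to Words

**Lemma 2.** *Fix a schedule of finite value. For every large $N$ there is an $M$ with $N\ell\le M\le N(\ell+cK)+O(1)$ and*

$$\log Z(M)\ge N(\ell\cdot\mathrm{val}-cK)-O(\log N).$$

*The implied constants may depend on the schedule, but $c$ does not.*

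*Proof:* For each $e$, fix finitely many *connectors* $z$, each empty or in $\mathcal W_e$, whose matrices $F_z$ form a basis of $\mathfrak A_e$. Fix a maximizing signed route $(\mathfrak B_k)$. Then $\chi_{\mathfrak B_k}$ is finite on the support of $\mu_k$.

Draw words $u_{k,t}$ independently from $\mu_k$, for $1\le t\le N$. Call the resulting array *typical* if two conditions hold:

- Its probability is at most $2^{-N(\sum_kH[\mu_k]-1)}$.
- For every $k$ and every interval of $t$, the sums of $\chi_{\mathfrak B_k}(u_{k,t})$ and of each $\lambda_\Gamma(u_{k,t})$ differ from their means by at most $N$.

By the strong law of large numbers, an array is typical with probability tending to one. So there are at least $2^{N(\sum_kH[\mu_k]-1)-1}$ typical arrays. From each we build a word

$$W=y_0W_1y_1\cdots W_Ky_K,\qquad W_k=z_{k,0}u_{k,1}z_{k,1}\cdots u_{k,N}z_{k,N},$$

where the $z_{k,t}$ are connectors for $e_k$ that we now choose.

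*Making $f$ large.* For the moment, allow arbitrary elements of $\mathfrak A_{e_k}$ in place of the $F_{z_{k,t}}$. Let $E^k_{pq}$ be fixed matrix units of $\mathfrak B_k$. Expand the signed route in these units and use $E^k_{pq}=E^k_{p1}E^k_{11}E^k_{1q}$. This gives $b_k,b_k'\in\mathfrak A_{e_k}$, independent of $N$, with

$$\kappa\equiv\xi F_{y_0}(b_1E^1_{11}b_1')F_{y_1}\cdots(b_KE^K_{11}b_K')F_{y_K}\xi'\ne0.$$

Fix a phase and drop its index. For each $u_t$, let $s_t$ be a coefficient of largest modulus in the $\mathfrak B$-part of $F_{u_t}$, say the coefficient of $E_{p_tq_t}$. Then $\log|s_t|\ge\chi_{\mathfrak B}(u_t)-c$, and

$$E_{1p_t}F_{u_t}E_{q_t1}=s_t(E_{11}+\nu_t),\qquad\nu_t\in E_{11}\mathfrak NE_{11}.$$

The $\nu_t$ range over a finite set, and any product of $d$ of them vanishes. So $\prod_t(E_{11}+\nu_t)=E_{11}+\nu$, where $\nu\in E_{11}\mathfrak NE_{11}$ and $\|\nu\|\le N^{O(1)}$. The finite sum $Q=E_{11}-\nu+\nu^2-\cdots$ satisfies $(E_{11}+\nu)Q=E_{11}$, and it too has norm at most $N^{O(1)}$.

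Now insert $bE_{1p_1}$ in the first connector position, $E_{q_tp_{t+1}}$ in the interior positions, and $E_{q_N1}Qb'$ in the last. The phase contributes exactly $(\prod_ts_t)\,bE_{11}b'$. Doing this in every phase turns the expression for $f(W)$ into $\kappa\prod_{k,t}s_{k,t}$.

Finally, expand each inserted element in the connector basis. The absolute values of its coefficients sum to at most $2^c$ at an interior position and at most $N^{O(1)}$ at an end. By multilinearity and typicality, some choice of actual connectors therefore gives

$$\log|f(W)|\ge N\sum_k\langle\chi_{\mathfrak B_k}\rangle_{\mu_k}-cKN-O(\log N). \tag{B4}$$

*Keeping $g$ small.* Expand $g(W)$ over the indices at the cuts between its pieces $y$, $z$, and $u$. There are at most $2^{cKN+O(1)}$ terms. In each term, the connectors and fixed words contribute a factor of at most $2^{cKN+O(1)}$.

Consider a nonzero term. Within $W_k$, each index equals or leads to every later one. If some $u_{k,t}$ is crossed between indices that do not share a class, its starting index cannot recur in $W_k$. This happens at most $m$ times.

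The remaining values of $t$ form one interval for each class visited. By typicality, the words $u_{k,t}$ thus contribute at most

$$N\max_{\Gamma\ \rm visited}\langle\lambda_\Gamma\rangle_{\mu_k}+mN+O(1)$$

to the logarithm of the term. The maximizing visited classes form a positive route. Hence, for any choice of connectors,

$$\log g(W)\le N\max_{\rm positive}\sum_k\langle\lambda_{\Gamma_k}\rangle_{\mu_k}+cKN+O(1). \tag{B5}$$

*Counting.* There are at most $2^{cKN}$ choices of connectors, so at least a fraction $2^{-cKN}$ of the typical arrays use the same choice. These arrays give distinct words of a common length $M$, which lies in the stated range. Combining their number with Eqs. (B4) and (B5) proves the lemma. □

### 4. Completing the Proof

Lemma 2 and the finiteness of $\limsup\frac1L\log Z(L)$ rule out $\Lambda=+\infty$. If $\Lambda=-\infty$, the upper bound already proves the theorem.

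Otherwise, choose a schedule with $\mathrm{val}\ge\Lambda-\epsilon/3$ and $cK/\ell\le\epsilon/3$. Apply Lemma 2 with $N=\lceil L/\ell\rceil$. For large $L$ this gives an $M\in[L,(1+\epsilon)L]$ with $\log Z(M)\ge(\Lambda-\epsilon)L$. Since $\epsilon$ is arbitrary, the upper limit equals $\Lambda$. □

## Appendix C: Proof of Theorem 3

Positivity implies that no $T_x$ has a zero row or column. So we may choose $k\ge n$ such that $T_w>0$ for all $|w|\ge k$. The entries of $\pi T_w$ are then uniformly comparable to $P(w)$, and hence

$$P(ww')\asymp P(w)P(w').$$

Repeat the construction of Sec. III A with $a$ and $b$ ranging over words of length $k$. The vectors $\alpha_a$ and $\beta_b$ are positive, so $A_{ab}\asymp\bar A_{ab}\asymp P(w)$. Equation (A1) now gives

$$I[S_{-k:0};S_{L:L+k}|S_{0:L}]\asymp\sum_{|w|=L}\frac{\max_{a,b}f_{ab}(w)^2}{P(w)^3}.$$

As in App. A2, the $\alpha_a$ span $U$. In the same way, the $\beta_b$ span all the vectors $T_v\mathbf 1$. Thus $A(w)$ is obtained from $\hat T_w$ by multiplying on the left by a fixed matrix of full column rank and on the right by a fixed matrix of full row rank. It follows that $\sigma_1\asymp P(w)$ and, by Eq. (A2), that $\max|f_{ab}|\asymp\sigma_1\sigma_2$. The right-hand side above is therefore comparable to $Y(L)$.

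By the chain rule, the left-hand side equals $\sum_{i,j=0}^{k-1}I(L+i+j)$. Equation (2) then gives

$$h_\mu(L+1)-h_\mu\asymp\sum_{M\ge L}Y(M).$$

Next, $Y(L)\asymp\sum_w\|{\wedge^2}\hat T_w\|^2/P(w)^3$, so $Y(L+M)\le CY(L)Y(M)$. Since $\sum_MY(M)$ is finite, the tail sum is comparable to its first term. This proves Eq. (5). Fekete's lemma applied to $CY$ gives $Y(L)\ge c\,2^{-\gamma L}$.

Under the irreducibility hypothesis, there is a finite set of words $z$ such that

$$\max_z\|X(\wedge^2\hat T_z)X'\|\ge c\|X\|\|X'\|$$

for all matrices $X$ and $X'$ [13]. To see this, take words whose exterior squares span the unital algebra generated by the $\wedge^2\hat T_x$. If the left side vanished for nonzero $X$ and $X'$, the range of $X$ would generate a proper invariant subspace. Compactness then supplies $c$.

Summing over the words $wzw'$ gives

$$Y(L)Y(M)\le C\sum_zY(L+M+|z|)\le CY(L+M).$$

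A second application of Fekete's lemma gives $Y(L)\le C\,2^{-\gamma L}$. □

## Appendix D: Proof of Theorem 4

Let $q(w)=\sum_{a,b}f_{ab}(w)^2/g_{ab}(w)$. By Proposition 1 and Eq. (2), it suffices to show that

$$\sum_{|w|=L}q(w)=2^{-4L-\Theta(L^{1/3})}.$$

*Contributing words.* If $T_w$ has rank at most one, then $q(w)=0$. This is so when $w$ contains $*$. It is also so when a $0$ follows a sign, since $D_\pm D_0=0$ and $B_0$ has rank one. Only the words $w=0^ju$ remain, with $u\in\{+,-\}^k$ and $j+k=L$.

Let $r_t$ be the sum of the last $t$ signs of $u$, and let $\rho(u)=\max_{t\le k}|r_t|$. Write $B$ and $D$ for the sums of the entries of $B_w$ and $D_w$. Direct multiplication gives

$$B=2^{-j}\,256^{-k}\,\Phi(u),\qquad \Phi(u)=1+\sum_{t=0}^k(2^{r_t}+2^{-r_t}),$$

and $D=8^{-j}64^{-k}$ when $j\ge1$. Thus $2^{\rho(u)}\le\Phi(u)\le(2k+3)2^{\rho(u)}$. For $j\ge1$,

$$D^{3/2}B^{-1/2}=16^{-L}2^{-k}\Phi(u)^{-1/2},\qquad D/B=4^{k-j}/\Phi(u). \tag{D1}$$

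Every $\alpha_a$ and $\beta_b$ is positive on the first three states. So $A_{ab}\ge cB$ and $P(w)\asymp B+D$. Hence

$$cB(B+D)^2\le g_{ab}\le C(B+D)^3.$$

*Confinement.* For uniformly random $u$ and any integer $m\ge1$,

$$\cos^k\frac{\pi}{2m+2}\le\Pr(\rho\le m)\le\sqrt2\,\cos^k\frac{\pi}{4m+4}. \tag{D2}$$

Both bounds follow by stopping the martingale $\cos(\theta r_t)/\cos^t\theta$ when $|r_t|=m+1$, with $\theta$ the angle shown.

*Upper bound.* Suppose that $j=0$. Since $D_w$ has rank one, the minors of $A(w)$ are at most $CB(B+D)$ in modulus. By Eq. (A2), $q(w)\le CB$. These words contribute $O(L\,64^{-L})$ in all.

Suppose that $j\ge1$. Both $B_w$ and $D_w$ now have rank one, so the minors are at most $CBD$. Therefore

$$q(w)\le C\min(B,D^2/B)\le CD^{3/2}B^{-1/2}.$$

For $k\le L/4$, use $q\le CD^2/B$ together with Eq. (D1). These words contribute $O(L\,16^{-L}2^{-L/2})$.

For each $k>L/4$, Eq. (D1) bounds the contribution by $C\,16^{-L}\langle2^{-\rho/2}\rangle$. With $m=\lfloor L^{1/3}\rfloor$, Eq. (D2) gives

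$$\langle2^{-\rho/2}\rangle\le\Pr(\rho\le m)+2^{-m/2}\le C\,2^{-cL^{1/3}}.$$

Summing over $k$ gives the upper bound.

*Lower bound.* Take $j=\lceil L/2\rceil$ and $k=\lfloor L/2\rfloor$. Consider the minor of $A(w)$ with $a,b\in\{0,+\}$. The contribution of $B_w$ to this submatrix has rank one and entries comparable to $B$. The contribution of $D_w$ is nonzero only at $(a,b)=(0,+)$, where it is comparable to $D$. The minor therefore has modulus comparable to $BD$, and so

$$q(w)\ge c\,\frac{B^2D^2}{(B+D)^3}.$$

If $\rho(u)\le L^{1/3}$, then Eq. (D1) gives $|\log(D/B)|=O(L^{1/3})$, and thus $q(w)\ge D\,2^{-O(L^{1/3})}$. By Eq. (D2), at least $2^{k-O(L^{1/3})}$ words $u$ satisfy this condition. Since $2^kD\asymp16^{-L}$, the lower bound follows. □

## References

[1] J. P. Crutchfield and D. P. Feldman, "Regularities unseen, randomness observed: Levels of entropy convergence," *Chaos* **13**, 25 (2003); arXiv:cond-mat/0102181.

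[2] R. Atar and O. Zeitouni, "Lyapunov exponents for finite state nonlinear filtering," *SIAM J. Control Optim.* **35**, 36 (1997).

[3] J. J. Birch, "Approximations for the entropy for functions of Markov chains," *Ann. Math. Statist.* **33**, 930 (1962).

[4] N. F. Travers and J. P. Crutchfield, "Exact synchronization for finite-state sources" and "Asymptotic synchronization for finite-state sources," *J. Stat. Phys.* **145**, 1181 and 1202 (2011).

[5] N. F. Travers, "Exponential bounds for convergence of entropy rate approximations in hidden Markov models satisfying a path-mergeability condition," *Stochastic Process. Appl.* **124**, 4149 (2014).

[6] J. P. Crutchfield, C. J. Ellison, and P. M. Riechers, "Exact complexity: The spectral decomposition of intrinsic computation," *Phys. Lett. A* **380**, 998 (2016).

[7] J. P. Crutchfield, C. J. Ellison, R. G. James, and J. R. Mahoney, "Synchronization and control in intrinsic and designed computation," *Chaos* **20**, 037105 (2010).

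[8] S. Sang and T. H. Hsieh, "Stability of mixed-state quantum phases via finite Markov length," *Phys. Rev. Lett.* **134**, 070403 (2025).

[9] S. Wang, C. Liang, and Z.-C. Yang, "Universal scaling of conditional mutual information in classical stochastic dynamics," arXiv:2610.36058 (2026).

[10] T. Colcombet and L. Daviaud, "Approximate comparison of functions computed by distance automata," *Theory Comput. Syst.* **58**, 579 (2016).

[11] I. Simon, "Factorization forests of finite height," *Theoret. Comput. Sci.* **72**, 65 (1990).

[12] T. Benoist, M. Fraas, Y. Pautrat, and C. Pellegrini, "Invariant measure for quantum trajectories," *Probab. Theory Related Fields* **174**, 307 (2019).

[13] D.-J. Feng and K.-S. Lau, "The pressure function for products of non-negative matrices," *Math. Res. Lett.* **9**, 363 (2002); D.-J. Feng and A. Käenmäki, "Equilibrium states of the pressure function for products of matrices," *Discrete Contin. Dyn. Syst.* **30**, 699 (2011).

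[14] C. W. Curtis and I. Reiner, *Representation Theory of Finite Groups and Associative Algebras* (Interscience, New York, 1962), Sec. 72.

[15] M. D. Donsker and S. R. S. Varadhan, "On the number of distinct sites visited by a random walk," *Comm. Pure Appl. Math.* **32**, 721 (1979).
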